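\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsbsy}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\BEQ}{\begin{equation}}
\newcommand{\EEQ}{\end{equation}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\wit}[1]{\widetilde{#1}}
\newcommand{\wht}[1]{\widehat{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\aq}{|\vec{q}|}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\begin{titlepage}
\vskip 1.5cm
\begin{center}
{\Large\bf Non-local meta-conformal invariance of noisy\\[0.14cm]
diffusion-limited erosion in any dimension,\\[0.14cm] and its uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
A non-local representation of $\fsl(2,\mathbb{R})\oplus\fso(d+2,1)$ is shown to be a dynamical symmetry of
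diffusion-limited erosion ({\sc dle}) in every spatial dimension $d$. It extends to the Langevin equation with its noise.
The resulting Ward identities determine the two-time response and also the ageing correlator.
The closure problem of local scale-invariance is then solved for the equations $\partial_t\vph=-|\nabla|^z\vph$,
with no ansatz for the form of the generators. Time and space translations, dilatations and generalised Galilei transformations
fit into a finite-dimensional Lie algebra if and only if $z=1$ or $z=1+1/n$ with $n$ a positive integer.
A special transformation can be included if and only if $z=1$ or $z=2$. For $z=1$ and $d\geq 2$, the algebra which acts on
the solutions is then unique, up to the choice of a scaling dimension and the addition of constants.
\end{abstract}
\vfill
\end{titlepage}

{\bf 1.} A fluctuating interface, with height $h(t,\vec{r})$ above a $d$-dimensional substrate, is one of the simplest many-body
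systems which remain out of equilibrium for arbitrarily long times \cite{Bara95,Taeu14}. Its width grows as $t^{\beta}$ until the
correlation length $t^{1/z}$ reaches the size of the sample \cite{Fami85}. The exponents $\beta$ and $z$ label
universality classes such as those of Edwards-Wilkinson and Kardar-Parisi-Zhang ({\sc kpz}). Finer information is contained in the two-time
correlator and in the response to an external field $j$. For an infinite substrate, these age according to \cite{Henk10}
\BEQ \label{scal}
\begin{split}
C(t,s;\vec{r}) &= \langle h(t,\vec{r})h(s,\vec{0})\rangle = s^{-b}F_C\big(t/s;\vec{r}s^{-1/z}\big) \\
R(t,s;\vec{r}) &= \left.\frac{\delta\langle h(t,\vec{r})\rangle}{\delta j(s,\vec{0})}\right|_{j=0}
= \langle h(t,\vec{r})\wit{h}(s,\vec{0})\rangle = s^{-1-a}F_R\big(t/s;\vec{r}s^{-1/z}\big)
\end{split}
\EEQ
where $\wit{h}$ is the Janssen-de Dominicis response field and $F_{C,R}(y;\vec{0})\sim y^{-\lambda_{C,R}/z}$ for large $y$.
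Local scale-invariance \cite{Henk02} seeks to derive $F_C$ and $F_R$ from a Lie algebra of dynamical symmetries.

For {\em diffusion-limited erosion} ({\sc dle}) \cite{Krug91}, which has $z=1$, Henkel \cite{Henk16} found such an algebra in $d=1$.
Its generators are non-local in space. They are symmetries of the noise-less equation and predict $R$.
The cases $d>1$, the correlator, the geometrical meaning of the generators and the closure of such generators for other values of $z$
were left open. Here we treat these four questions. We (i) construct the algebra for every $d$, from the conformal vector fields
of time-space; (ii) extend it to the noisy process and derive both $R$ and $C$ from it; (iii) find all $z$ for which
the symmetries of $\partial_t+|\nabla|^z$ can close in finite dimension; and (iv) prove that for {\sc dle} in $d\geq2$
the algebra is unique. These statements are Theorems 1 to 4.

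\medskip
{\bf 2.} In {\sc dle}, random walkers arrive from far away and each removes one particle where it hits the interface.
With the kinetic coefficient absorbed into the unit of time, the Langevin equation is \cite{Krug91}
\BEQ \label{dle}
\partial_t h = -|\nabla| h + j + \eta \;\;,\;\;
\langle\eta(t,\vec{r})\eta(t',\vec{r}')\rangle = 2T\,\delta(t-t')\delta(\vec{r}-\vec{r}')
\EEQ
where $\eta$ is a centred gaussian noise, $T>0$, and $|\nabla|$ multiplies the Fourier transform by $\aq$.
Starting from $h(0,\vec{r})=0$ and omitting a factor $\delta(\vec{q}+\vec{q}')$, one has \cite{Henk16}
\BEQ \label{RCq}
\wht{R} = \Theta(t-s)\,e^{-\aq(t-s)} \;\;,\;\;
\wht{C} = \frac{T}{\aq}\left(e^{-\aq|t-s|}-e^{-\aq(t+s)}\right)
\EEQ
In the stationary state, the last exponential is absent. In direct space, for $t>s$ and with
$c_d=\Gamma(\frac{d+1}{2})\pi^{-(d+1)/2}$,
\BEQ \label{RCr}
R = \frac{c_d\,(t-s)}{\big((t-s)^2+r^2\big)^{(d+1)/2}} \;\;,\;\;
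C = T\int_{t-s}^{t+s}\!\D\tau\,\frac{c_d\,\tau}{(\tau^2+r^2)^{(d+1)/2}}
\EEQ
so that $a=b=d-1$ and $\lambda_C=\lambda_R=d$.

We use the same symbol for an operator in direct and in Fourier space. We write $\partial_j=\partial/\partial q_j$,
$\Delta=\sum_j\partial_j^2$ and $E=\sum_j q_j\partial_j$. Then $\partial_{r_j}=\II q_j$, $r_j=\II\partial_j$ and
$\vec{r}\cdot\partial_{\vec{r}}=-E-d$. Products such as $\Delta\aq$ are operator products.
Generators act on smooth functions on $\Omega=\mathbb{R}^d\setminus\{\vec{0}\}$, and Ward identities are identities between
distributions with all momenta in $\Omega$. This ignores only terms supported at $\vec{q}=\vec{0}$, that is polynomials in $\vec{r}$.

\medskip
{\bf 3.} How much can a non-local symmetry predict? Consider, for any $z>0$, the equation
$(\partial_t+|\nabla|^z)\vph=0$, with the solutions $\wht{\vph}=e^{-t\aq^z}f(\vec{q})$. A linear dynamical symmetry maps solutions to
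solutions, so it induces a linear map of the initial data $f$. Time translations, space translations and dilatations induce,
up to constant factors,
\BEQ \label{HPD}
H=\aq^z \;\;,\;\; P_j=q_j \;\;,\;\; D=E+d-x
\EEQ
where $x$ is the scaling dimension. Conversely, {\em any} operator $A$ on the initial data gives a symmetry $e^{-tH}Ae^{tH}$.
The mere existence of non-local symmetries therefore carries no information. Hinrichsen \cite{Hinr08} has argued along related lines that
non-local generators could be adapted to any two-point function. We shall see that closure in finite dimension removes this freedom.

\medskip\noindent
{\bf Definition.} {\it 1. Let $\cal V$ be a linear space with $C_c^{\infty}(\Omega)\subset{\cal V}\subset C^{\infty}(\Omega)$.
A {\em closed symmetry algebra} is a finite-dimensional complex Lie algebra $\fg$ of linear maps of $\cal V$ which contains
$H$, $P_1,\ldots,P_d$ and $D$.\\
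2. {\em Galilei generators} are elements $G_1,\ldots,G_d\in\fg$ which form an $O(d)$-vector and obey
$[G_j,H]=P_j$ and $[D,G_j]=(1-z)G_j$.\\
3. A {\em special generator} is an $O(d)$-scalar $K\in\fg$ with $[K,H]=\frac{2}{z}D$ and $[D,K]=-zK$.}
\medskip

These are the usual commutators of local scale-invariance \cite{Henk02}. Nothing is assumed about locality, continuity or the form of
the generators. Algebras which close only on solutions are included. Conjugation with a power of $\aq$ fixes $H$ and $P_j$ and shifts $x$,
so the value of $x$ does not affect closure.

The closest earlier results are the following, see also table~\ref{tab1}. The algebra of \cite{Henk16} was enlarged in \cite{Henk17} to
three commuting loop-Virasoro algebras, still for $d=1$ and without noise. There the covariant correlator vanishes,
and the reduction of noisy to noise-less responses, known for $z=2$ \cite{Pico04}, is assumed.
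The meta-conformal algebras known for $d>1$ \cite{Henk19} are local and belong to ballistic transport.
Non-local representations of the ageing algebra, which has no time translations, are studied in \cite{Stoi13}.
Hosseiny and Rouhani \cite{Hoss16} followed the commutators of a particular fractional Galilei generator and obtained a sequence of closed algebras
with $z=2,\frac32,\ldots$; see also \cite[ch.~5]{Henk10}. The no-go theorem of \cite{Grin18} for $z\neq2$ concerns ordinary Galilei boosts
with a particle-number symmetry. Finally, $\aq^z$ and $\aq^{2-z}\Delta$ generate an algebra $\fsl_2$ for every $z$,
and larger hidden symmetries are known for $z=1$ and $z=2$ \cite{BenS12}.

\begin{table}[tb]
\caption{Non-local dynamical symmetries of {\sc dle}. The algebras are complexified, and for \cite{Henk17} the maximal finite-dimensional
sub-algebra is listed. For $d=1$, one has $\fso_4\cong\fsl_2\oplus\fsl_2$.\label{tab1}}
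\begin{center}\begin{tabular}{|l|lll|}\hline
 & \cite{Henk16} & \cite{Henk17} & this work \\ \hline
dimension & $d=1$ & $d=1$ & any $d$ \\
Lie algebra & $\fsl_2\oplus\fsl_2$ & $\fsl_2\oplus\fsl_2\oplus\fsl_2$ & $\fsl_2\oplus\fso_{d+3}$ \\
noise included & no & no & yes \\
predicted & $R$ & $R$ & $R$ and $C$ \\ \hline
\end{tabular}\end{center}
\end{table}

\medskip
{\bf 4.} We begin with the construction for $z=1$. Regard $(t,\vec{r})$ as euclidean coordinates on $\mathbb{R}^{1+d}$, and let
$v=v^0\partial_t+\vec{v}\cdot\partial_{\vec{r}}$ run through the algebra $\fso(d+2,1)$ of translations, rotations, dilatations and
special conformal vector fields. Put $x_0=(d-1)/2$. It is classical that the operators
$\ell_v=-v^0\partial_t-\vec{v}\cdot\partial_{\vec{r}}-x_0(\partial_tv^0)$ represent this algebra and map solutions of Laplace's equation in
$\mathbb{R}^{1+d}$ to solutions. We trade $\partial_t$ for $\mp|\nabla|$, as in the canonical form of relativistic wave equations \cite{Fold56}.
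For a {\em signature} $\vep=\pm$ \cite{Henk16}, define
\BEQ \label{Z}
{\cal S}^{\vep}=\partial_t+\vep|\nabla| \;\;,\;\;
Z_v^{\vep}=\ell_v+v^0{\cal S}^{\vep}=\vep\,v^0|\nabla|-\vec{v}\cdot\partial_{\vec{r}}-x_0(\partial_tv^0)
\EEQ
In Fourier space, $Z_v^{\vep}$ is a differential operator in $\vec{q}$. It is polynomial in $t$ and contains no $\partial_t$.

Take $\vph=e^{-\vep t\aq}f(\vec{q})$. Then $Z_v^{\vep}\vph=\ell_v\vph$ is annihilated by $\partial_t^2-\aq^2$.
It has the form $p\,e^{-\vep t\aq}$, where $p(t,\vec{q})$ is a polynomial in $t$. Hence $\partial_t^2p=2\vep\aq\partial_tp$,
and comparing degrees gives $\partial_tp=0$. Since $f$ is arbitrary and $Z_v^{\vep}$ acts at fixed time,
\BEQ \label{conj}
Z_v^{\vep}=e^{-\vep t\aq}A_v^{\vep}\,e^{\vep t\aq} \;\;,\;\; A_v^{\vep}:=Z_v^{\vep}\big|_{t=0}
\EEQ
The $A_v^{\vep}$ describe the action of the $\ell_v$ on an invariant subspace, so they have the same commutators as the $\ell_v$.
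By (\ref{conj}) the same holds for the $Z_v^{\vep}$, on all functions and not only on solutions. Up to constant factors, the $A_v^+$ are
\BEQ \label{A}
\begin{aligned}
H&=\aq\,, & B_j&=\partial_j\aq\,, & K&=\Delta\aq\,, \\
P_j&=q_j\,, & L_{ij}&=q_i\partial_j-q_j\partial_i\,, & K_j&=2\partial_jD-\Delta q_j\,, \qquad D=E+\tfrac{d+1}{2}
\end{aligned}
\EEQ
For $\vep=-$, the first line changes sign and the second does not. The second line spans the sub-algebra
$\mathfrak{b}\cong\fso(d+1,1)$ of vector fields tangent to the plane $t=0$. The elements $H,P_j,K$ generate the complexified algebra, since
$[K,H]=2D$, $[K,P_j]=2B_j$, $[K,B_j]=K_j$ and $[B_i,B_j]=L_{ij}$. Up to conjugation with $\aq$ and complexification, (\ref{A}) is the
$L^2$-model of the minimal representation of the conformal group \cite{Koba06}.

To allow any scaling dimension $x$, and a second dimension $\xi$, set
\BEQ \label{gen}
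Z_v^{\vep,x}=|\nabla|^{x-x_0}Z_v^{\vep}\,|\nabla|^{x_0-x} \;\;,\;\;
W_n^{\vep}=-t^{n+1}{\cal S}^{\vep}-(n+1)\xi t^n \quad (n=0,\pm1)
\EEQ
Because ${\cal S}^{\vep}=e^{-\vep t\aq}\partial_te^{\vep t\aq}$, eq.~(\ref{conj}) shows that $Z_v^{\vep,x}$ commutes with ${\cal S}^{\vep}$.
It also commutes with $t$, hence with the $W_n^{\vep}$. Furthermore $[W_n^{\vep},W_m^{\vep}]=(n-m)W_{n+m}^{\vep}$ and
$[{\cal S}^{\vep},W_n^{\vep}]=-(n+1)t^n{\cal S}^{\vep}-n(n+1)\xi t^{n-1}$. We have shown:

\medskip\noindent
{\bf Theorem 1.} {\it For every $d\geq1$, the generators (\ref{gen}) form a representation of $\fsl(2,\mathbb{R})\oplus\fso(d+2,1)$.
For $\vep=+$ and $\xi=0$, they are dynamical symmetries of the noise-less {\sc dle} equation.}
\medskip

Let $Y_{-1},Y_0,Y_1$ be the generators $Z_v^{+,x}$ which correspond to $H,D,K$, and let $X_n=W_n^++Y_n$. Then $X_{-1}=-\partial_t$,
$X_0=-t\partial_t-\vec{r}\cdot\partial_{\vec{r}}-x-\xi$ and
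\BEQ
X_1=-t^2\partial_t-2t\,\vec{r}\cdot\partial_{\vec{r}}-2(x+\xi)t-|\nabla|^{x-x_0}\,r^2\,|\nabla|^{1+x_0-x}
\EEQ
For $d=1$ and $x=0$ or $x=1$, the $X_n,Y_n$ are the generators of \cite{Henk16}, up to the normalisation of the $Y_n$.
We keep the name `meta-conformal' for the larger algebra.

\medskip
{\bf 5.} A multi-point function is {\em covariant} if it is $O(d)$-invariant and, for each generator, is annihilated by the sum of the one-body
operators (\ref{gen}). Consider a two-point function $F(t,\vec{q};s,\vec{q}')$, for $t>s$, of two scaling operators with labels
$(\vep,x,\xi)$ and $(\vep',x',\xi')$. Write
\BEQ
F=e^{-\vep t\aq-\vep's|\vec{q}'|}\;\aq^{x-x_0}\,|\vec{q}'|^{x'-x_0}\;\Phi
\EEQ
By (\ref{conj},\ref{gen}), the generators act on $\Phi$ as $A_v^{\vep}$ and $-t^{n+1}\partial_t-(n+1)\xi t^n$, and likewise in the second argument.

Invariance under $P_j$ makes $\Phi$ proportional to $\delta(\vec{q}+\vec{q}')$. Invariance under $D$ makes its coefficient homogeneous of degree
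$-1$ in $\vec{q}$. With $O(d)$-invariance, this gives
\BEQ
\Phi=\gamma(t,s)\,\phi_0 \;\;,\;\; \phi_0=\aq^{-1}\delta(\vec{q}+\vec{q}')
\EEQ
For opposite signatures, $\phi_0$ satisfies the Ward identities of all $A_v$. It suffices to check $P_j$, $H$ and $K$. The first two are
evident, and $(\Delta\aq-\Delta'|\vec{q}'|)\phi_0=(\Delta-\Delta')\delta(\vec{q}+\vec{q}')=0$.
For equal signatures, $\phi_0$ still satisfies the identities of $\mathfrak{b}$, because $A_v^+=A_v^-$ there. The identity of $H$ then reads
$2\aq\Phi=0$. It remains to impose the $W_n$, and we need two cases.

\begin{enumerate}
\item {\em The full algebra.} The identities of $W_{-1},W_0,W_1$ give in turn $\gamma=\gamma(t-s)$, $\gamma\propto(t-s)^{-\xi-\xi'}$ and
$(\xi-\xi')\gamma=0$. Omitting $\delta(\vec{q}+\vec{q}')$, the covariant functions are exactly
\BEQ \label{F1}
F=F_0\,\delta_{\vep,-\vep'}\,\delta_{\xi,\xi'}\,(t-s)^{-2\xi}\,\aq^{x+x'-d}\,e^{-\vep\aq(t-s)}
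\EEQ
\item {\em The ageing sub-algebra} $\langle W_0,W_1\rangle\oplus\mathfrak{b}$, which preserves the plane $t=0$. Let $\xi=\xi'=0$ and $t>s>0$.
Then $(t\partial_t+s\partial_s)\gamma=(t^2\partial_t+s^2\partial_s)\gamma=0$. The determinant $ts(s-t)$ of this system is non-zero, so $\gamma$ is constant.
For any signatures, the covariant functions are exactly
\BEQ \label{F2}
F=F_0\,\aq^{x+x'-d}\,e^{-\aq(\vep t+\vep's)}
\EEQ
\end{enumerate}

\medskip
{\bf 6.} We now include the noise. By (\ref{F1}), a field of definite signature has no stationary correlator, as was observed for $d=1$ in
\cite{Henk16,Henk17}. The way out is that the noisy height has no definite signature. The Janssen-de Dominicis action of (\ref{dle}) is
$\int\D t\,\D\vec{r}\,(\wit{h}\,{\cal S}^+h-T\wit{h}^2)$. We use a shift familiar from equilibrium dynamics \cite{Taeu14},
\BEQ \label{psi}
\psi:=h-T|\nabla|^{-1}\wit{h}
\EEQ
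Up to a total time derivative, it turns the action into the noise-less one $\int\D t\,\D\vec{r}\;\wit{h}\,{\cal S}^+\psi$.
This suggests that $\psi$ and $\wit{h}$ are the covariant fields. We give them the labels $(+,x,0)$ and $(-,\wit{x},0)$.
The action serves only as motivation and is not used below.

Suppose first that the two-point functions of $\psi$ and $\wit{h}$ are covariant under the ageing sub-algebra. Assume also the general
properties of responses: $\langle\wit{h}\wit{h}\rangle=0$, $R=0$ for $t<s$, and $\wht{R}\to1$ for $t\downarrow s$. Then, for $t>s$,
\BEQ \label{psipsi}
\langle\psi(t)\wit{h}(s)\rangle=\wht{R} \;\;,\;\; \langle\psi(t)\psi(s)\rangle=\wht{C}-T\aq^{-1}\wht{R}
\EEQ
Apply (\ref{F2}) to the first of these. The normalisation forces $x+\wit{x}=d$ and $\wht{R}=e^{-\aq(t-s)}$. Applied to the second, (\ref{F2}) gives
\BEQ
\wht{C}=T\aq^{-1}e^{-\aq(t-s)}+F_0\,\aq^{2x-d}e^{-\aq(t+s)}
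\EEQ
A flat initial state means that $\wht{C}\to0$ for $s\downarrow0$. This forces $F_0=-T$ and $x=x_0$, and we obtain (\ref{RCq}).
If instead the full algebra is imposed, (\ref{F1}) gives $F_0=0$, which is the stationary correlator. The vanishing of the covariant
correlator is thus the fluctuation-dissipation theorem.

Next we check that the process (\ref{dle}) does have this symmetry, with $x=x_0$ and $\wit{x}=x_0+1$. By (\ref{RCq}), for all $t,s>0$,
\BEQ
\langle\psi\wit{h}\rangle=\Theta(t-s)e^{-\aq(t-s)} \;\;,\;\;
\langle\psi\psi\rangle=-T\aq^{-1}e^{-\aq(t+s)} \;\;,\;\; \langle\wit{h}\wit{h}\rangle=0
\EEQ
In the stationary state, $\langle\psi\psi\rangle=0$ instead. The first two functions correspond to $\Phi=\Theta(t-s)\phi_0$ and $\Phi=-T\phi_0$.
The step function causes no contact term, since the $Z_v$ act at fixed times and
$(t^{n+1}\partial_t+s^{n+1}\partial_s)\Theta(t-s)=0$. Hence the two-point functions are covariant.

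For higher functions, each $\wit{h}$ stands for a derivative with respect to $j$. As $h$ is gaussian with mean $Rj$, we have
$\langle\exp\int fh\rangle=\exp(\frac12\int fCf+\int fRj)$. All multi-point functions are therefore sums over pairings of two-point functions.
A sum of one-body generators annihilates each pairing, because it annihilates each factor. This proves:

\medskip\noindent
{\bf Theorem 2.} {\it Let $d\geq1$ and $T>0$. Give $\psi$ and $\wit{h}$ the labels $(+,\frac{d-1}{2},0)$ and $(-,\frac{d+1}{2},0)$.
All multi-point functions of the noisy {\sc dle} process are covariant under $\fsl(2,\mathbb{R})\oplus\fso(d+2,1)$ in the stationary state,
and under the ageing sub-algebra for a flat initial state. Conversely, covariance of $\psi$ and $\wit{h}$ under the ageing sub-algebra,
the general properties of responses and the flat initial condition determine both scaling dimensions, the response and the correlator
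(\ref{RCr}), including its amplitude.}
\medskip

The action on the height itself has a simple form. Using (\ref{psi}) and $Z_v^--Z_v^+=-2v^0|\nabla|$, we find
\BEQ \label{dh}
\delta_vh=Z_v^+h-2Tv^0\,\wit{h}=\ell_vh+v^0\big({\cal S}^+h-2T\wit{h}\big)
\EEQ
The noise adds only the local term $-2Tv^0\wit{h}$ to the generator. The last bracket in (\ref{dh}) is the equation of motion of the action.
This gives the geometrical meaning asked for in \cite{Henk16}: modulo the noisy equation of motion, the non-local generator is
the conformal vector field $v$. It agrees with the classical description of the euclidean free field as a Markov process with drift
$-|\nabla|$ \cite{Nels73,Guer73}. Likewise, $W_n$ acts on $h$ as $-t^{n+1}({\cal S}^+h-2T\wit{h})$, so its Ward identities express the
equations of motion.

\medskip
{\bf 7.} We turn to the closure problem, for arbitrary $z>0$ and $d\geq1$. Let $\fg$ be a closed symmetry algebra.
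If $X\in\fg$ has a {\em weight} $w\neq0$, meaning $[D,X]=wX$, then $\ad_X$ shifts the generalised eigenspaces of $\ad_D$ by $w$.
So $\ad_X$ is nilpotent on $\fg$. For the same reason, any product of $N=\dim\fg$ of the maps $\ad_{P_j}$ vanishes on $\fg$.
The following form of Grothendieck's characterisation of differential operators then applies to every element of $\fg$.

\medskip\noindent
{\bf Lemma 1.} {\it If all $N$-fold commutators of a linear map $X$ of $\cal V$ with the $q_j$ vanish, then $X$ acts on
$C_c^{\infty}(\Omega)$ as a differential operator of order less than $N$, with smooth coefficients.}

\smallskip\noindent
{\it Proof.} Fix $\vec{a}\in\Omega$, a multi-index $\alpha$ with $|\alpha|=N$, and $g\in C_c^{\infty}(\Omega)$. Expand the $N$-fold commutator of $X$
with the factors of $(\vec{q}-\vec{a})^{\alpha}$, apply it to $g$ and evaluate at $\vec{a}$. Only one term survives, so
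$X\big((\vec{q}-\vec{a})^{\alpha}g\big)$ vanishes at $\vec{a}$. By Taylor's formula and a cut-off, any $f\in C_c^{\infty}(\Omega)$ whose derivatives
of order less than $N$ vanish at $\vec{a}$ is a sum of such functions $(\vec{q}-\vec{a})^{\alpha}g$. Hence $(Xf)(\vec{a})$ is a linear combination of
those derivatives. Testing on cut-off polynomials shows that the coefficients are smooth. \hfill$\Box$
\medskip

From now on we restrict $\fg$ to $C_c^{\infty}(\Omega)$. The next lemma bounds the order of the generators.

\medskip\noindent
{\bf Lemma 2.} {\it Let $X\in\fg$ be an $O(d)$-scalar or a component of an $O(d)$-vector. Suppose that it has a real weight $w\neq0$ and
order $k\geq1$. Then $[X,H]$ has order exactly $k-1$.}

\smallskip\noindent
{\it Proof.} Let $\sigma(\vec{q},\vec{p})$ be the principal symbol, obtained by replacing $\partial_j$ by $p_j$ in the terms of order $k$.
Suppose that $[X,H]$ has order below $k-1$. In the vector case, this then holds for all components. It means that
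$\vec{q}\cdot\partial_{\vec{p}}\,\sigma=0$, so $\sigma$ depends on $\vec{p}$ only through the part $\vec{p}_{\perp}$ orthogonal to $\vec{q}$.
For $d=1$ this contradicts $k\geq1$.

Let $d\geq2$. At fixed $\vec{q}$, the symbol is a homogeneous polynomial in $\vec{p}_{\perp}$, covariant under the stabiliser $O(d-1)$.
In the scalar case, it is a multiple of $|\vec{p}_{\perp}|^k$. In the vector case, it is a multiple of $\vec{q}\,|\vec{p}_{\perp}|^k$ for even $k$, and of
$\vec{p}_{\perp}|\vec{p}_{\perp}|^{k-1}$ for odd $k$. Covariance and the weight fix the coefficient to be a constant times a real power of $\aq$.
After multiplying $X$ by a constant, we may thus assume that $\sigma$ is real.

The operator $\ad_X^{\,n}P_j$ has order at most $n(k-1)$. Its symbol of that order is the $n$-fold Poisson bracket of $\sigma$ with $q_j$.
By nilpotency, this vanishes for large $n$. Therefore $\vec{q}(\tau)$ is a real polynomial in $\tau$ along each local trajectory of the hamiltonian
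$\sigma$. But $|\vec{q}(\tau)|$ is constant, because $\vec{q}\cdot\partial_{\vec{p}}\,\sigma=0$. A real polynomial curve on a sphere is constant.
So $\partial_{\vec{p}}\,\sigma=0$ everywhere, which contradicts $k\geq1$. \hfill$\Box$
\medskip

Suppose now that $z\neq1$ and that $\fg$ contains Galilei generators. They have weight $1-z\neq0$, and $[G_1,H]=P_1$ is non-zero and of order zero.
By Lemma 2, $G_1$ is a vector field plus a function. It is invariant under the reflections $q_j\mapsto-q_j$ with $j\geq2$, so the vector field is
tangent to the half-axis $\vec{q}=(\rho,0,\ldots,0)$, $\rho>0$. There, $[G_1,H]=P_1$ fixes it to be $z^{-1}\rho^{2-z}\partial_{\rho}$.
On this half-axis, the function $\ad_{G_1}^{\,m}H$ is therefore
\BEQ
\ad_{G_1}^{\,m}H=z^{-m}\,\rho^{\,z-m(z-1)}\prod_{k=0}^{m-1}\big(z-k(z-1)\big)
\EEQ
By nilpotency, one of the factors must vanish. Since $z>0$, this requires $k\geq2$ and $z=1+1/(k-1)$.

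Suppose next that $\fg$ contains a special generator $K$. By the Jacobi identity, the $\frac{z}{2}[K,P_j]$ are Galilei generators,
so $z\geq1$ by what was just shown. Moreover, $(H,\frac2zD,-K)$ is a standard $\fsl_2$-triple, and $P_j$ is an eigenvector of $\frac2z\ad_D$ with
eigenvalue $2/z$. In a finite-dimensional $\fsl_2$-module, such an eigenvalue is an integer. Only $z=1$ and $z=2$ remain.

All these values occur. For $z=1$ take (\ref{A}), with $G_j=B_j$. For $z=2$ take the Schr\"odinger algebra \cite{Nied72}, with $K=\frac14\Delta$.
For $z=1+1/n$, put $u=\aq^{1/n}$ and $\vec{e}=\vec{q}/\aq$, so that $H=u^{n+1}$ and $P_j=e_ju^n$. Then
\BEQ \label{gal}
G_j=\frac{e_j}{n+1}\,\partial_u \;\;,\;\; D \;\;,\;\; L_{ij} \;\;,\;\; e_{j_1}\cdots e_{j_k}\,u^{n+1-k} \quad (0\leq k\leq n+1)
\EEQ
span a closed symmetry algebra. Indeed, the $G_j$ commute with each other, and $\ad_{G_j}$ raises $k$ by one in the last family and annihilates its
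members with $k=n+1$. We conclude:

\medskip\noindent
{\bf Theorem 3.} {\it Let $d\geq1$ and $z>0$. The equation $(\partial_t+|\nabla|^z)\vph=0$ has a closed symmetry algebra\\
(a) with Galilei generators if and only if $z=1$ or $z=1+1/n$ for an integer $n\geq1$;\\
(b) with a special generator if and only if $z=1$ or $z=2$.}
\medskip

The sequence $z=2,\frac32,\ldots$ is the one found in \cite{Hoss16}. The new point is that no other choice of generators, however non-local,
gives any further value. In particular, the exponents $z=2/N$ with $N\geq3$ are excluded in (b), although $\fsl_2$-theory alone allows them.
When an algebra exists, it also closes away from the solutions: conjugate it with $e^{-tH}$ and adjoin the operators $-t^{m+1}(\partial_t+H)$, $m=0,\pm1$,
as in section~4.

\medskip
{\bf 8.} Finally, we determine all closed symmetry algebras of {\sc dle} with a special generator $K$, for $d\geq2$. After a conjugation we may take
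$x=x_0+1$. The special generator of section~4 is then $\aq\Delta$, and $B_j=\aq\partial_j$. We may also adjoin the constants to $\fg$.

\begin{enumerate}
\item {\em The form of $K$.} Since $[K,H]=2D$ has order one, Lemma 2 shows that $K$ has order two. The difference $K-\aq\Delta$ commutes with $\aq$,
has weight $-1$ and is $O(d)$-invariant. So it is $\aq^{-1}$ times an invariant operator of order at most two on the unit sphere.
With the spherical laplacian $\Delta_S$ and two constants $\kappa,c$,
\BEQ \label{Kgen}
K=\aq\Delta+\aq^{-1}\big((\kappa-1)\Delta_S+c\big)
\EEQ

\item {\em One has $\kappa=1$.} If two functions $f,g$ belong to $\fg$, then so does the function
\[
f\circ g:=\tfrac12\big[[K,f],g\big]=\aq^{-1}\big((Ef)(Eg)+\kappa\,\nabla_Sf\cdot\nabla_Sg\big)
\]
Let $y=(q_1+\II q_2)/\aq$ and $f_{w,l}=\aq^wy^l$. From $\nabla_Sy\cdot\nabla_Sy=-y^2$ we get
\BEQ \label{prod}
f_{w,l}\circ f_{w',l'}=(ww'-\kappa\,ll')\,f_{w+w'-1,\,l+l'}
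\EEQ
Now $f_{1,1}=P_1+\II P_2\in\fg$, so there is a largest integer $L\geq1$ with $f_{1,L}\in\fg$. Both $f_{1,1}\circ f_{1,L}$ and
$f_{1,L}\circ f_{1,L}$ must then vanish. This gives $\kappa L=\kappa L^2=1$, hence $\kappa=1$.

\item {\em One has $c=0$.} As $P_j$ is a highest-weight vector of spin one for $\langle H,D,K\rangle$, we need $\ad_K^3P_j=0$. We compute
\[
\tfrac12\,\ad_KP_j=\aq\partial_j \;\;,\;\; \tfrac12\,\ad_K^2P_j=U_j+c\,q_j\aq^{-2} \;\;,\;\; U_j:=(2E+d-1)\partial_j-q_j\Delta
\]
For $c=0$ the algebra closes by section~4, so $[\aq\Delta,U_j]=0$. Therefore
\[
\tfrac12\,\ad_K^3P_j=c\,\big[\aq\Delta,\,q_j\aq^{-2}\big]+c\,\big[\aq^{-1},U_j\big]
\]
The first-order part of this operator is $4c\,\aq^{-1}(\partial_j-q_j\aq^{-2}E)$. For $d\geq2$, it vanishes only if $c=0$.
Hence $\fg$ contains the algebra $\mathfrak{c}\cong\fso(d+3,\mathbb{C})$ of section~4.

\item {\em Nothing else can be added.} Consider the space of functions contained in $\fg$. It is stable under $\ad_D$, which is diagonalisable, and under
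the rotations $L_{ij}$. So it is a sum of spaces $\aq^w{\cal H}$, where $\cal H$ is an irreducible space of spherical harmonics of some degree $l$.
Each of these contains $f_{w,l}$ or, for $d=2$, its mirror image under $q_2\mapsto-q_2$, which is treated in the same way. One has
\[
[B_1+\II B_2,f_{w,l}]=(w-l)f_{w,l+1} \;\;,\;\; [B_1-\II B_2,f_{w,w}]=2w\,f_{w,w-1}
\]
By the first relation, $w-l$ must be a non-negative integer, and $f_{w,w}\in\fg$. If $w\geq2$, the second relation and (\ref{prod}) put
$f_{w,w}\circ f_{w,w-1}=w\,f_{2w-1,2w-1}$ into $\fg$. Iteration would give infinitely many weights. Hence $l\leq w\leq1$, and
the functions in $\fg$ are spanned by $1$, $H$ and the $P_j$.

By Weyl's theorem, $\fg=\mathfrak{c}\oplus\mathbb{C}\oplus\mathfrak{n}$ for some $\mathfrak{c}$-module $\mathfrak{n}$. If $\mathfrak{n}\neq0$, the commuting
nilpotent maps $\ad_{P_j}$ have a common non-zero null vector in $\mathfrak{n}$. By Lemma 1 with $N=1$, it is a function. It then lies in
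$\mathfrak{c}\oplus\mathbb{C}$, which is a contradiction.
\end{enumerate}

\noindent
{\bf Theorem 4.} {\it Let $z=1$ and $d\geq2$. On $C_c^{\infty}(\Omega)$, every closed symmetry algebra with a special generator is the algebra
(\ref{A}) conjugated with $\aq^{x-x_0}$, or the direct sum of this algebra and the constants.}
\medskip

For $d=1$, the term $c/|q|$ in (\ref{Kgen}) stays free, since $H,D,K$ and their products with ${\rm sign}\,q$ close for every $c$.
The generators of \cite{Henk16} have $c=x(1-x)$, where $x$ is the ratio $\gamma/\mu$ of that paper. The Ward identity of $K$ in section~5 then requires
$c=c'$, that is $x+x'=1$ or $x=x'$. These are the cases A and B found there.

Finite dimension cannot be dropped from Theorem 4. Put $u=\aq$ and $\varrho=\partial_u+t$. Both commute with ${\cal S}^+$, and $[\varrho,u]=1$.
For a smooth function $f$ on the unit sphere, a constant $\zeta$ and $n\geq-1$, we thus obtain the symmetries
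\BEQ
V_n[f]=f(\vec{q}/\aq)\,\big(\varrho^{n+1}u-(n+1)\zeta\varrho^n\big) \;\;,\;\; \big[V_n[f],V_m[g]\big]=(n-m)V_{n+m}[fg]
\EEQ
At $t=0$ they include $H$, $P_j$, $D$ and a special generator with $\kappa=0$. For $d=1$ the sphere consists of two points.
Together with the $W_n$, taken for all $n\geq-1$, one then has three commuting copies of the algebra of vector fields on a line,
which is the structure found in \cite{Henk17}.

\medskip
\underline{Summary:} the non-local meta-conformal symmetry of {\sc dle} exists in every dimension and persists in the presence of noise.
It acts on the pair formed by the height and its response field, and it fixes the full time-space form of both two-time functions.
Once finite dimension is required, there is no freedom to adjust its generators in $d\geq2$ beyond the scaling dimension.
Among all equations $\partial_t\vph=-|\nabla|^z\vph$, only {\sc dle} and ordinary diffusion admit a closed symmetry algebra with a special generator.

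Theorems 3 and 4 concern one scalar field and a linear, isotropic equation, with time translations and ordinary space translations in the algebra.
They make no statement about non-linear growth. In particular, the occurrence of $z=\frac32$ in (\ref{gal}) does not imply a symmetry of the
{\sc kpz} equation.

\end{document}
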